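# A short proof of Nguyen's theorem on self-shrinking Scherk cores

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. H. Nguyen proved that a truncated Scherk surface, wrapped around a circle with many periods, can be perturbed to an embedded self-shrinker with prescribed small symmetric boundary values. We give a short proof. The spectral analysis of the original is replaced by the second derivative test and the explicit function $1+2(C-z)\tanh z$. Bending is treated as a change of ambient metric. The proof also gives an explicit truncation threshold and allows larger boundary data.

## 1. Introduction

We write the mean curvature vector of a surface with unit normal $\nu$ as $H\nu$, so $H=-\operatorname{div}\nu$. A surface in $\mathbb R^3$ with position vector $X$ is a *self-shrinker* if $H+X\cdot\nu=0$. The *graph* of a function $u$ over a surface is parametrized by $X+u\nu$. As in [N1, §§3–4], we fix $2<p<\infty$. We use the norm $\|u\|_{W^{2,p}}=\sum_{j=0}^2\|\nabla^ju\|_{L^p}$ of the induced metric.

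Scherk's minimal surface and its truncation are
$$S=\{\sinh x\sinh z=\sin y\},\qquad S_C=S\cap\{|x|\le C,\ |z|\le C\}.$$
For a positive integer $N$, Nguyen's *core* is $\Sigma_N=\Psi_N(S_C)$, where
$$\Psi_N(x,y,z)=\big(e^{x/N}\cos(y/N),\ e^{x/N}\sin(y/N),\ z/N\big).$$
In the notation of [N1], $\Psi_N=\mathcal H_{1/N}\circ\Phi_{1/N}$ and $\Sigma_N=\tilde\Sigma^C_{1/N}$.

Call a subset of $\mathbb R^3$ *$N$-symmetric* if it is invariant under the half-turn about the $x$-axis and under the reflections in the planes $\theta=\pi/(2N)+k\pi/N$, $k\in\mathbb Z$. Here $\theta$ is the cylindrical angle.

**Theorem.** *Let $C>\log(1+\sqrt2)$, that is, $\sinh C>1$. There are $N_0$ and $\delta>0$, depending only on $C$ and $p$, with the following property. Let $N>N_0$, and let $\tilde f\in W^{2,p}(\Sigma_N)$ have an $N$-symmetric graph and satisfy*
$$\|\tilde f\|_{W^{2,p}(\Sigma_N)}\le\delta N^{-1-2/p}.$$
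*Then there is $\tilde h\in W^{2,p}(\Sigma_N)$, smooth in the interior, such that $\tilde h=\tilde f$ on $\partial\Sigma_N$ and the graph of $\tilde h$ is an embedded $N$-symmetric self-shrinker.*

### Previous work

The main theorem of [N1] is this statement for $C$ larger than an unspecified constant and for $\|\tilde f\|_{W^{2,p}}\le\delta_0/(2N^2)$. Since $1+2/p<2$, the theorem above contains it.

Nguyen's proof uses the inverse function theorem and has two long parts.

The first proves differentiability of the nonlinear operator by computing the normal, metric and second fundamental form of graphs over the bent surfaces.

The second proves that the Jacobi operator has no symmetric Dirichlet kernel. It passes by the Gauss map to a sphere with four small holes and argues by contradiction as the holes shrink. It uses spectral convergence from [K, Appendix B], $C^1$ convergence of eigenfunctions, Green's identity, and comparison arguments at two kinds of boundary circle.

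I know of no later proof of this Dirichlet theorem. The constructions of complete self-shrinkers in [KKM] and [N3] solve a different problem on the Scherk piece, in weighted spaces and modulo a cokernel. Later analyses of Jacobi fields on Scherk towers, such as [CSW, Lemma 4.5] and [Wi2], use conformal transfer to the sphere, in the manner of Montiel and Ros [MR]. That method could also shorten Nguyen's second part, through strict domain monotonicity of the first eigenvalue in a hemisphere. The argument below needs neither the transfer nor any eigenvalues.

### What is new

We keep Nguyen's plan of perturbing from $1/N=0$, and replace both long parts.

1. One explicit barrier on half of the Scherk surface excludes the kernel by the second derivative test. No limit $C\to\infty$ is taken, so the threshold for $C$ is explicit.
2. The surface stays fixed and only the ambient metric varies. Differentiability follows from the form of the equation, with no tensor computations. One tubular neighbourhood handles both the symmetries and the embeddedness of the whole graph.

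The general devices are known. Positive supersolutions are classical [PW], and [N1] uses one near the boundary circles. Odd Jacobi fields are compared with a translation field in [KKR, Appendix B]. Our barrier is a combination of a constant and the functions $\tanh z$ and $1-z\tanh z$, familiar as Jacobi fields of the catenoid. Varying the metric in the implicit function theorem appears in [Wh], and pulling back the ambient metric is common in gluing constructions, for example [Wi1].

### Standard facts used

We use no lemma of [N1]. Besides the inverse and implicit function theorems and the Fredholm alternative, we need only the following.

**(A)** On a minimal surface in $\mathbb R^3$ the coordinate functions are harmonic. The derivative of $H$ under the normal variation $u\nu$ is $Lu=\Delta u+|A|^2u$. By translation invariance, $L$ annihilates the components of $\nu$.

**(B)** On a compact Riemannian surface with smooth boundary, $W^{2,p}\subset C^{1,1-2/p}$, and $\Delta-1$ maps the $W^{2,p}$ functions with zero boundary values isomorphically onto $L^p$. A $W^{2,p}$ solution of a linear second-order elliptic equation with $C^{k,\alpha}$ coefficients and right side is $C^{k+2,\alpha}$ in the interior. These are the usual manifold versions of [GT, Theorems 7.26, 9.15, 9.19].

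## 2. The linear problem

Let $T_N=\mathbb R\times(\mathbb R/2\pi N\mathbb Z)\times\mathbb R$, and let $M_N$ be the image of $S_C$ in $T_N$. Write $T=T_1$ and $M=M_1$. Unless stated otherwise, $T_N$ has the Euclidean metric and $M_N$ has the induced one.

On $S$, the gradient of $\sinh x\sinh z-\sin y$ has length $\cosh x\cosh z$. Hence
$$\nu=\Big(\tanh z,\ -\frac{\cos y}{\cosh x\cosh z},\ \tanh x\Big).\tag{1}$$
In particular, $S$ is transverse to the planes $x=\pm C$ and $z=\pm C$. Since $\sinh C>1$, no point of $S$ has $|x|=|z|=C$. So $M_N$ is a compact surface with smooth boundary.

Under $\Psi_N$, the half-turn and the reflections correspond to
$$\rho(x,y,z)=(x,-y,-z),\qquad \sigma_k(x,y,z)=(x,(2k+1)\pi-y,z).$$
These maps preserve $M_N$. The map $\rho$ exchanges its two sides, and each $\sigma_k$ preserves them. Call a function on $M_N$ *symmetric* if
$$u\circ\rho=-u,\qquad u\circ\sigma_k=u\quad(k\in\mathbb Z).$$
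Since $\sigma_1\sigma_0$ is translation by $2\pi$ in $y$, the symmetric functions on $M_N$ are exactly the lifts of those on $M$.

Let $\mathcal X\subset W^{2,p}(M)$ and $\mathcal Y\subset L^p(M)$ be the closed subspaces of symmetric functions. Put $\mathcal X_0=\{u\in\mathcal X:u|_{\partial M}=0\}$.

**Lemma.** *$L:\mathcal X_0\to\mathcal Y$ is an isomorphism.*

*Proof.* The operator $\Delta-1$ commutes with isometries, so by (B) it is an isomorphism $\mathcal X_0\to\mathcal Y$. It differs from $L$ by a compact operator. It therefore suffices to prove that $L$ is injective.

By (A) and (1), $\Delta z=0$ and $|\nabla z|^2=1-\tanh^2x=\operatorname{sech}^2x$. Thus
$$\Delta\varphi(z)=\varphi''(z)\operatorname{sech}^2x$$
for any smooth $\varphi$. Since $\tanh z$ is a component of $\nu$, we have $L(\tanh z)=0$, and this gives
$$|A|^2=2\operatorname{sech}^2x\,\operatorname{sech}^2z.$$
Now put
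$$w=1+2(C-z)\tanh z.$$
Then $w''=-2(w+1)\operatorname{sech}^2z$, so $\Delta w=-|A|^2(w+1)$. Therefore
$$Lw=-|A|^2<0\quad\text{and}\quad w\ge1\qquad\text{on }M^+=M\cap\{z\ge0\}.$$

Let $u\in\mathcal X_0$ satisfy $Lu=0$. It is continuous on $M$ and smooth in the interior. Points of $M$ with $z=0$ have $\sin y=0$, so they are fixed by $\rho$, and $u$ vanishes there.

Suppose that $m=\max_{M^+}u/w$ is positive, and let $q$ be a point where it is attained. Then $u(q)>0$, so $q\notin\partial M$ and $z(q)>0$. The function $u-mw$ has an interior local maximum at $q$, with value $0$. Hence
$$0\ \ge\ L(u-mw)(q)\ =\ m|A|^2(q)\ >\ 0,$$
a contradiction. So $u\le0$ on $M^+$. The same holds for $-u$, so $u=0$ on $M^+$. Since $u\circ\rho=-u$, we get $u=0$ on $M$. ∎

## 3. Proof of the theorem

### Step 1. Bending as a change of metric

For $\tau\in\mathbb R$, define on every $T_N$
$$g_\tau=e^{2\tau x}(dx^2+dy^2)+dz^2,\qquad V_\tau=\tfrac12\big(e^{2\tau x}+\tau^2z^2\big).$$
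Both are smooth in $\tau$ and invariant under $\rho$ and the $\sigma_k$. The metric $g_0$ is Euclidean and $V_0$ is constant.

For $\tau=1/N$, the map $\Psi_N$ is a diffeomorphism from $T_N$ onto the complement of the $z$-axis. It pulls back the Euclidean metric to $\tau^2g_\tau$, and $\frac12|X|^2$ to $V_\tau$. Multiplying a metric by $\tau^2$ divides both $H$ and $\nu$ by $\tau$. So $\Psi_N$ maps a surface in $T_N$ to a self-shrinker exactly when that surface satisfies
$$H+dV_\tau(\nu)=0\qquad\text{in the metric }g_\tau.\tag{2}$$

### Step 2. A tubular neighbourhood

Let $\nu_\tau$ be the $g_\tau$-unit normal of the Scherk surface, on the same side as (1), and set
$$E_\tau(q,t)=\exp^{g_\tau}_q\big(t\,\nu_\tau(q)\big).$$
First work in $T$. The smooth map $(\tau,q,t)\mapsto(\tau,E_\tau(q,t))$ is injective on the compact set $\{0\}\times M\times\{0\}$ and has invertible differential there. It is therefore a diffeomorphism on a neighbourhood of that set. So there is $\varepsilon>0$ such that $E_\tau$ embeds $M\times[-\varepsilon,\varepsilon]$ in $T$ whenever $|\tau|\le\varepsilon$.

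With the same $\varepsilon$, the lifted map embeds $M_N\times[-\varepsilon,\varepsilon]$ in $T_N$ for every $N$. Indeed, suppose $E_\tau(q,t)=E_\tau(q',t')$ in $T_N$. Projecting to $T$ gives $t=t'$ and $q'=\gamma q$ for a deck translation $\gamma$. Then $\gamma$ fixes $E_\tau(q,t)$, so it is the identity.

For a $C^1$ function $h$ with $|h|<\varepsilon$, the graph
$$\Gamma_\tau(h)=\{E_\tau(q,h(q))\}$$
is therefore embedded. Moreover,
$$\rho E_\tau(q,t)=E_\tau(\rho q,-t),\qquad \sigma_kE_\tau(q,t)=E_\tau(\sigma_kq,t).$$
Hence $\Gamma_\tau(h)$ is invariant under $\rho$ and all $\sigma_k$ if and only if $h$ is symmetric.

Finally, for $\tau=1/N$, the map $\Psi_N$ takes normal geodesics to normal lines and divides lengths by $N$. Thus
$$\Psi_N\big(\Gamma_{1/N}(h)\big)\ \text{ is the graph over $\Sigma_N$ of }\ N^{-1}h\circ\Psi_N^{-1}.\tag{3}$$

### Step 3. Solving the equation on one period

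For small $(\tau,h)\in\mathbb R\times\mathcal X$, let $F(\tau,h)$ be the left side of (2) for $\Gamma_\tau(h)\subset T$, regarded as a function on $M$. In the coordinates $(q,t)$, the metric is smooth in $(\tau,q,t)$, and
$$\nu=\frac{\operatorname{grad}(t-h(q))}{|\operatorname{grad}(t-h(q))|},\qquad H=-\operatorname{div}\nu.$$
So, in each chart of a finite atlas of $M$,
$$F(\tau,h)=a^{ij}(\tau,q,h,\partial h)\,\partial_{ij}h+b(\tau,q,h,\partial h),\tag{4}$$
where $a^{ij}$ and $b$ are smooth and $(a^{ij})$ is positive definite.

An operator of this form is $C^1$ from a neighbourhood of $0$ in $\mathbb R\times W^{2,p}$ to $L^p$. Indeed, $h\mapsto(h,\partial h)$ is bounded and linear into $C^0$. Composition with a smooth function is $C^1$ in the supremum norm, by Taylor's formula. Multiplication $C^0\times L^p\to L^p$ is bounded and bilinear.

The isometries $\rho$ and $\sigma_k$ preserve $\Gamma_\tau(h)$ and $V_\tau$. The first reverses the normal of the graph and the others preserve it. Both terms of (2) are odd in the normal, so $F(\tau,h)\in\mathcal Y$.

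Since $S$ is minimal and $V_0$ is constant, $F(0,0)=0$ and $D_hF(0,0)=L$. By the Lemma, the implicit function theorem applies at the origin to
$$\mathbb R\times\mathcal X\times\mathcal X_0\ni(\tau,f,u)\longmapsto F(\tau,f+u)\in\mathcal Y.$$
Solving for $u$ and putting $h=f+u$, we obtain $\eta\in(0,\varepsilon)$ with the following property.

> **(∗)** If $|\tau|<\eta$ and $f\in\mathcal X$ has $\|f\|_{W^{2,p}(M)}<\eta$, then there is $h\in\mathcal X$ with $F(\tau,h)=0$, $h=f$ on $\partial M$, and $|h|<\varepsilon$.

Since $h\in C^{1,1-2/p}$, the coefficients in (4) are Hölder continuous. Repeated use of (B) shows that $h$ is smooth in the interior.

### Step 4. Returning to the core

Choose an integer $N_0>1/\eta$. Let $N>N_0$ and $\tau=1/N$. Given $\tilde f$ as in the theorem, put $f=N\tilde f\circ\Psi_N$ on $M_N$. In the metric induced by $g_\tau$, scaling gives
$$\|\nabla^jf\|_{L^p(M_N,g_\tau)}=N^{1-j+2/p}\,\|\nabla^j\tilde f\|_{L^p(\Sigma_N)},\qquad j=0,1,2.$$

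The metrics induced by $g_\tau$, $0\le\tau\le1$, are lifts of a smooth compact family of metrics on $M$. Their $W^{2,p}$ norms on $M_N$ are therefore equivalent, with constants independent of $N$. The constant in $W^{2,p}(M_N)\subset C^0(M_N)$ is also independent of $N$, because $M_N$ is covered by isometric copies of finitely many fixed coordinate discs and half-discs of $M$. So there is $c=c(C,p)$ such that
$$\sup|f|+\|f\|_{W^{2,p}(M_N)}\le cN^{1+2/p}\|\tilde f\|_{W^{2,p}(\Sigma_N)}\le c\delta.$$

Take $\delta=\eta/(2c)$. Then $|f|<\varepsilon$. Since the graph of $\tilde f$ is $N$-symmetric, Step 2 shows that $f$ is symmetric. It therefore descends to an element of $\mathcal X$ of norm less than $\eta$.

Let $h$ be given by (∗), lift it to $M_N$, and put $\tilde h=N^{-1}h\circ\Psi_N^{-1}$. Then $\tilde h$ lies in $W^{2,p}(\Sigma_N)$, is smooth in the interior, and equals $\tilde f$ on $\partial\Sigma_N$. By (3), its graph is $\Psi_N(\Gamma_\tau(h))$. This surface is embedded and $N$-symmetric by Step 2, and it is a self-shrinker by Step 1. ∎

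## References

[CSW] A. Carlotto, M. B. Schulz, D. Wiygul, *Infinitely many pairs of free boundary minimal surfaces with the same topology and symmetry group*, arXiv:2205.04861.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[K] N. Kapouleas, *Complete constant mean curvature surfaces in Euclidean three-space*, Ann. of Math. 131 (1990), 239–330.

[KKM] N. Kapouleas, S. J. Kleene, N. M. Møller, *Mean curvature self-shrinkers of high genus: non-compact examples*, J. Reine Angew. Math. 739 (2018), 1–39; arXiv:1106.5454.

[KKR] N. Korevaar, R. Kusner, J. Ratzkin, *On the nondegeneracy of constant mean curvature surfaces*, Geom. Funct. Anal. 16 (2006), 891–923; arXiv:math/0407153.

[MR] S. Montiel, A. Ros, *Schrödinger operators associated to a holomorphic map*, Lecture Notes in Math. 1481, Springer, 1991, 147–174.

[N1] X. H. Nguyen, *Construction of complete embedded self-similar surfaces under mean curvature flow. Part I*, Trans. Amer. Math. Soc. 361 (2009), 1683–1701; arXiv:math/0610695.

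[N3] X. H. Nguyen, *Construction of complete embedded self-similar surfaces under mean curvature flow. Part III*, Duke Math. J. 163 (2014), 2023–2056; arXiv:1106.5272.

[PW] M. H. Protter, H. F. Weinberger, *Maximum Principles in Differential Equations*, Prentice-Hall, 1967.

[Wh] B. White, *The space of minimal submanifolds for varying Riemannian metrics*, Indiana Univ. Math. J. 40 (1991), 161–200.

[Wi1] D. Wiygul, *Minimal surfaces in the 3-sphere by stacking Clifford tori*, arXiv:1502.07420.

[Wi2] D. Wiygul, *Morse index of Karcher saddle towers in $\mathbb R^2\times\mathbb S^1(m)$*, arXiv:2608.13451.
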